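# SPINNING PARTICLES IN GENERALIZED TAUB-NUT SPACES WITH TORSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all four-dimensional Riemannian spaces with $SU(2)\times U(1)$ symmetry of Taub-NUT type, and with antisymmetric torsion, on which the spinning particle has a Runge-Lenz vector commuting with the supercharge. They form three families, and one closed formula gives the vector on all of them. Without torsion, the generalized Killing equations for this vector are solvable only on Taub-NUT space and on the real and complex space forms. The exact symmetry algebra is obtained for the two families which contain the Taub-NUT metric.

PACS number(s): 04.20.Jb, 02.40.-k, 11.30.Pb

&nbsp;

A pseudo-classical spinning particle on a four-dimensional Riemannian manifold carries four anticommuting variables $\psi^a$, $a=0,\dots,3$, referred to an orthonormal frame [1,2]. We absorb a constant phase in them, so that $\{\psi^a,\psi^b\}=\delta^{ab}$. Let $p_a$ be the frame components of the canonical momentum, with $\{p_a,p_b\}=C_{abc}p_c$. The supercharge and the Hamiltonian are

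$$Q=p_a\psi^a+\left(\tfrac1{12}\mathcal T_{abc}-\tfrac14C_{abc}\right)\psi^a\psi^b\psi^c,\qquad H=\tfrac12\{Q,Q\}, \tag{1}$$

where the three-form $\mathcal T$ is the torsion [3].

Let $K$ be a constant of the geodesic motion. An *extension* of $K$ is an even function $\mathcal K$, polynomial in the momenta, which reduces to $K$ at $\psi=0$ and satisfies $\{H,\mathcal K\}=0$. Expanding this condition in the momenta gives the generalized Killing equations [2]. We call the extension *supersymmetric* if $\{Q,\mathcal K\}=0$, so that it preserves the physical constraint $Q=0$. This condition implies conservation, because

$$\{Q,\{Q,X\}\}=\{H,X\}. \tag{2}$$

The Runge-Lenz vector of Euclidean Taub-NUT space [4] has a supersymmetric extension. Following earlier work [5], Vaman and Visinescu [6] built it from the four Killing-Yano tensors of that space. Its operator version was studied in [7,8], and similar vectors are known for a spinning particle in the field of a self-dual dyon [9].

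In the scalar case a Runge-Lenz vector exists on many more spaces, among them the metrics of Iwai and Katayama [10] and the hyperbolic monopole metrics of Gibbons and Warnick [11]. Visinescu [12] showed that, within the first class, it factorizes into Killing-Yano tensors only for Taub-NUT. This rules out the method of [6], but does not decide whether an extension exists. General conditions for second order symmetries of the torsion-free Dirac equation are given in [13]. We know of no solution of them for these metrics.

Here we decide the question for every biaxial Bianchi IX metric with a Runge-Lenz vector. First we classify the supersymmetric extensions for arbitrary invariant torsion, and find new families of which the vector of [6] is a special case. Next we treat zero torsion without assuming supersymmetry. Finally we compute the brackets. Killing-Yano tensors are not used. Instead the equations are solved order by order in $\psi$, as was done for black holes in [14]. All functions are smooth, and all statements are local in the radial variable.

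The metrics considered are

$$ds^2=N(t)^2\left(dt^2+\omega_1^2+\omega_2^2+w(t)^{-2}\omega_3^2\right), \tag{3}$$

where $\omega_i$ are invariant forms on $SU(2)$, with $\omega_1^2+\omega_2^2=d\theta^2+\sin^2\theta\,d\varphi^2$ and $\omega_3=d\chi+\cos\theta\,d\varphi$. The dual momenta obey $\{L_i,L_j\}=\epsilon_{ijk}L_k$. We describe a vector observable by its product with an arbitrary fixed vector of space. The body components $e_i$ of this fixed vector obey $\{L_i,e_j\}=\epsilon_{ijk}e_k$.

For body vectors, a letter without arrow or index denotes a complex combination, as in $L=L_1+iL_2$ and $e=e_1+ie_2$. We put

$$x+iy=\bar Le,\qquad z=e_3,\qquad \ell^2=|L|^2,\qquad j=\vec L\cdot\vec e=x+L_3z. \tag{4}$$

The angular momentum $\vec J$ is represented by $-j$, and $J^2=\vec L^{\,2}$. In the scalar case the charge is $q=L_3$.

By a *Runge-Lenz vector* we mean a conserved vector, quadratic in the momenta, which commutes with $q$ and is not a multiple of $q\vec J$. The metrics which have one are essentially known [10,11,15], but we need to be sure that none is missed.

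Write $K=\mathcal Az+\mathcal By+\mathcal Cj$, where $\mathcal B$ and $\mathcal C$ are linear in $p_t$ and $q$. Let a dot denote $N^2\{\,\cdot\,,H\}$. Since $\dot z=y$ and $\dot y=qj-J^2z$, conservation means

$$\dot{\mathcal A}=J^2\mathcal B,\qquad \dot{\mathcal B}=-\mathcal A,\qquad \dot{\mathcal C}=-q\mathcal B. \tag{5}$$

If $\mathcal B=0$, then $K$ is a multiple of $qj$. If $N$ is constant, $\ddot{\mathcal B}$ does not contain $\ell$, which forces $\mathcal B=0$. So $N$ is not constant, and the last equation at $q=0$ shows that $\mathcal C$ has no term in $p_t$. Hence $\mathcal C=-u(t)q$ and $\mathcal B=\dot u\equiv v$.

By (5), $\gamma=\mathcal A-J^2u$ and $v^2+J^2u^2+2\gamma u$ are conserved. Both are linear combinations of $H,J^2,q^2$ with coefficients depending on $t$, and conservation makes these coefficients constant. Adding a multiple of $qj$ to $K$ shifts $u$ and removes $J^2$ from $\gamma$. Thus

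$$\gamma=\tfrac12cq^2-aH,\qquad v^2+(u^2+\kappa)J^2+2\gamma u=\mathcal E\equiv2bH-(d-\kappa)q^2 \tag{6}$$

for some constants $a,b,c,d,\kappa$. On an interval where $du/dt\ne0$, comparison with (3) gives $v=Pp_u$ and

$$
\begin{gathered}
ds^2=U\left(\frac{du^2}{P^2}+\frac{\omega_1^2+\omega_2^2}{P}+\frac{\omega_3^2}{V^2}\right),\\
U=au+b,\qquad P=u^2+\kappa,\qquad V^2=u^2+cu+d,
\end{gathered}\tag{7}
$$

$$K=vy+(J^2u+\gamma)z-uL_3j. \tag{8}$$

Conversely, (8) is conserved for every metric (7).

For $\kappa=0$ and $u=1/r$ these are the metrics of [10]. Taub-NUT space has $U=1+4mu$ and $V=U/4m$. For $\kappa=\pm1$ and $u=\cot r$ or $\coth r$, flat three-space is replaced by the sphere or by hyperbolic space.

With a prime for $d/du$, we shall use the abbreviations

$$\lambda=\frac a{2U},\qquad \rho=\lambda P,\qquad \sigma=u-\rho,\qquad \tau=V'-\lambda V. \tag{9}$$

They satisfy

$$\lambda'=-2\lambda^2,\qquad \rho'=2\lambda\sigma,\qquad \sigma'=1-2\lambda\sigma,\qquad (V\tau)'=1-2\lambda V\tau. \tag{10}$$

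In particular $\sigma$ and $\tau$ have only isolated zeros. At $\psi=0$ we also have

$$R\equiv J^2u+\gamma=-\lambda v^2+\sigma\ell^2+V\tau q^2. \tag{11}$$

We pass to the spinning case, using the frame in which $p_a=U^{-1/2}(Pp_u,\sqrt PL_1,\sqrt PL_2,VL_3)$. Put $\psi=\psi^1+i\psi^2$ and

$$S_i=-\tfrac12\epsilon_{ijk}\psi^j\psi^k,\qquad T_i=\psi^0\psi^i,\qquad I_i^\varepsilon=\tfrac12(S_i+\varepsilon T_i),\quad\varepsilon=\pm. \tag{12}$$

The self-dual and anti-self-dual spins $\vec I^{\,\pm}$ generate two commuting $so(3)$ algebras.

The cubic term of (1) without torsion is $U^{-1/2}(V+P/2V)S_3\psi^3$. An invariant three-form has only the components $123$ and $012$, so the general torsion is described by two functions $\mu(u)$ and $\nu(u)$. We redefine

$$q=L_3+S_3,\qquad v=Pp_u+\nu S_3, \tag{13}$$

so that $q$ is the conserved charge, $\{u,v\}=P$ and $\{\psi,v\}=i\nu\psi$. Then

$$\sqrt U\,Q=v\psi^0+\sqrt P\,{\rm Re}(\bar L\psi)+(Vq+\mu S_3)\psi^3. \tag{14}$$

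The torsion vanishes for $\mu=P/2V$, $\nu=0$. The sign of $V$ may be chosen freely, since reversing $V,\mu,\psi^3$ together leaves (14) unchanged.

The bracket of (14) with itself gives

$$2UH=v^2+P(J^2-q^2)+V^2q^2+2\sum_\varepsilon\left[\sqrt P\,{\rm Re}(f_\varepsilon\bar LI^\varepsilon)+qh_\varepsilon I_3^\varepsilon\right]+2(\rho\mu-P\mu')S_3T_3, \tag{15}$$

where

$$f_\varepsilon=\mu-\varepsilon\eta,\qquad h_\varepsilon=V\mu-\varepsilon P\tau,\qquad \eta=\sigma+i\nu. \tag{16}$$

Our main result is the following. *The Runge-Lenz vector (8) has a supersymmetric extension if and only if the background belongs to one of the families*

$$
\begin{array}{llll}
{\rm(I)}&V=u+\beta,&\mu=\rho,&\nu^2=\kappa,\\[2pt]
{\rm(II)}&V=u+\beta,&\mu=\sigma,&\nu=0,\\[2pt]
{\rm(III)}&V=\sqrt P,\ \ \kappa\neq0,&\mu=\tfrac12\sqrt P\,(1+k/U),&\nu=0,
\end{array}\tag{17}
$$

*where $\beta$ and $k$ are real constants and $k^2=b^2+\kappa a^2$.* The extension is given in Eq.(26) below.

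To prove this, give weight 2 to the momenta and weight 1 to the $\psi^a$. Then $Q$, $H$ and the bracket are homogeneous, so we may keep only the part of an extension of weight 4. Averaging over $SU(2)\times U(1)$ makes it a vector which commutes with $q$. The most general such function is

$$
\begin{aligned}
\mathcal K=K+\sum_\varepsilon\Big\{&P^{-1/2}\,{\rm Re}\big[\big((iA_\varepsilon v+B_\varepsilon q)\bar e+C_\varepsilon z\bar L\big)I^\varepsilon\big]\\
&+\big[{\rm Re}(D_\varepsilon\bar Le)+(F_\varepsilon v+G_\varepsilon q)z\big]I_3^\varepsilon\Big\}+EzS_3T_3 .
\end{aligned}\tag{18}
$$

Here $A,B,C,D$ are complex functions of $u$, and $E,F,G$ are real ones. The term $K$ is given by (8), with the full $H$, $q$ and $v$.

We now compute $\dot{\mathcal K}$ to second order in $\psi$, leaving the index $\varepsilon$ understood. Let $\nabla=P\,d/du+i\nu-u$. Let $\vec\Omega$ have components $\Omega=P^{-1/2}\sum fI$ and $\Omega_3=0$. Apart from a rotation generated by $q$, which does not act on (18), the equations of motion are

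$$
\begin{gathered}
\dot u=v,\qquad \dot v=-R-\sum\left\{P^{-1/2}{\rm Re}\big[(\nabla f+2uf)\bar LI\big]+qh'I_3\right\},\\
\dot{\vec L}=\vec\Omega\times\vec L,\qquad \dot{\vec e}=(\vec L+\vec\Omega)\times\vec e,\\
\dot I=\frac iP(\nu v+hq)I-\frac{i\bar fL}{\sqrt P}I_3,\qquad \dot I_3=\frac{{\rm Im}(f\bar LI)}{\sqrt P}.
\end{gathered}\tag{19}
$$

Since $\gamma$, $J^2$ and $j$ are conserved exactly,

$$\dot K=y(\dot v+R)+{\rm Re}\left\{\Omega\left[(vq+iR)\bar e-(vz+iuj)\bar L\right]\right\}. \tag{20}$$

We add the derivative of the spin terms of (18), substitute (11), and equate to zero the coefficient of each monomial. The monomial $zq^2I_3$ gives $\tau F=0$, so $F=0$. The monomial $zvqI_3$ shows that $G$ is constant. The remaining ones give, for each $\varepsilon$,

$$
\begin{array}{lll}
{\rm(a)}& e\bar L^2I:& C+fD=\nabla f+uf,\\
{\rm(b)}& \bar ev^2I:& \nabla A=\rho(f-A),\\
{\rm(c)}& \bar evqI:& \nabla B=(h-P)A-Pf,\\
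{\rm(d)}& \bar eq^2I:& PV\tau(A-f)=(h-P)B,\\
{\rm(e)}& \bar e\ell^2I:& \sigma A+f(\rho+{\rm Re}\,D)=0,\\
{\rm(f)}& z\bar LvI:& \nabla C=P(A+f),\\
{\rm(g)}& z\bar LqI:& PB+hC=P(u+G)f,\\
{\rm(h)}& e\bar LvI_3:& PD'+f\bar A=0,\\
{\rm(i)}& e\bar LqI_3:& f\bar B+P(D-G+h')=0,\\
{\rm(j)}& z\ell^2I_3:& {\rm Im}(C\bar f+PD)=0.
\end{array}\tag{21}
$$

Line (a) has been used to simplify line (e). These equations hold for any extension, supersymmetric or not.

To impose supersymmetry, write the sum in (18) as $\vec Y\cdot\vec S+\vec Z\cdot\vec T$. The coefficient of $\vec I^{\,\varepsilon}$ is then $\vec Y+\varepsilon\vec Z$. Using $\{Q,\gamma\}=0$, one finds that the terms of $\{Q,\mathcal K\}$ linear in $\psi$, $\psi^0$ and $\psi^3$ vanish when, respectively,

$$
\begin{gathered}
\sqrt P\left[(\eta y+vz+iuj+iY_3)\bar L-(vq+iR)\bar e\right]+v\bar Z-iVq\bar Y=0,\\
P(qx-\ell^2z)-\rho vy-\sqrt P\,{\rm Re}(\bar ZL)-VqZ_3=0,\\
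P\tau qy-\sqrt P\,{\rm Im}(\bar YL)+vZ_3=0.
\end{gathered}\tag{22}
$$

These conditions are algebraic. Comparing monomials gives $G_+=G_-=G$ and

$$
\begin{aligned}
A_\varepsilon&=\zeta-\varepsilon\rho,& B_\varepsilon&=-P\tau+\varepsilon(P-V\zeta),\\
C_\varepsilon&=P(g-\varepsilon),& D_\varepsilon&=-\rho+i\nu+\varepsilon\bar\zeta,
\end{aligned}\tag{23}
$$

where $g=(u+G)/V$ and $\zeta(u)$ is an arbitrary complex function.

Inserting (16) and (23) in (21), and using (10), we are left with six equations:

$$
\begin{array}{ll}
[1]& P\mu'=Pg-\rho\mu-\eta\bar\zeta,\\
{[2]}& P\eta'=P-\rho\eta-\mu\bar\zeta,\\
{[3]}& P\zeta'=\bar\eta\zeta+\rho\mu,\\
{[4]}& \mu+\zeta=Pg'+(u+i\nu)g,\\
{[5]}& PV\tau(\eta-\rho)=(V\mu-P)(P-V\zeta)+P^2\tau^2,\\
{[6]}& P^2\tau'+P(u+\rho+i\nu)\tau+(V\mu-P)\zeta=P\mu .
\end{array}\tag{24}
$$

We refer to them as (24.1)–(24.6). The table shows which of them is produced by each part of each line of (21), up to a factor and complex conjugation. A dash marks an identity.

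| line of (21) | a | b | c | d | e | f | g | h | i | j |
|---|---|---|---|---|---|---|---|---|---|---|
| part even in $\varepsilon$ | 1 | 3 | 6 | – | Im 1 | 4 | – | 2 | 1 | – |
| part odd in $\varepsilon$ | 2 | – | 3 | 5 | Re 2 | – | 4 | 3 | 6 | Im 4 |

The imaginary part of (24.1) says that $\eta\bar\zeta$ is real. Adding (24.1) and (24.3) then gives $(\mu+\zeta)'=g$. Combining this with (24.4), and also taking the real part of (24.2), we obtain

$$Pg''+3ug'=0,\qquad \mu\,{\rm Re}\,\zeta=\rho\sigma. \tag{25}$$

Hence $g'=k_0P^{-3/2}$ for a constant $k_0$. On the other hand $g'=l/V^3$, where $l=V^2-(u+G)(u+c/2)$ has degree at most one. Therefore $l^2P^3=k_0^2V^6$. Counting degrees shows that $l$ is constant, so $G=c/2$ and $g=V'$. If $k_0=0$, then $V=u+\beta$ with $\beta=c/2$. If $k_0\neq0$, then $V^2=P$ and $\kappa=l\ne0$.

Suppose first that $V=u+\beta$. Then $\zeta=u-\mu+i\nu$, and (25) becomes $(\mu-\rho)(\mu-\sigma)=0$. The function $U(\sigma-\rho)=bu-a\kappa$ vanishes identically or has at most a simple zero. A smooth $\mu$ is therefore equal to $\rho$ throughout or to $\sigma$ throughout. The real part of (24.1) gives $\nu^2=\kappa$ in the first case and $\nu=0$ in the second. These are the families (I) and (II).

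Suppose next that $V=\sqrt P$ and $\kappa\ne0$. Then $\zeta=\sqrt P-\mu+i\nu u/\sqrt P$. The imaginary parts of (24.1) and (24.5) read

$$\nu(\sqrt P\,{\rm Re}\,\zeta-u\sigma)=0,\qquad \nu(u\,{\rm Re}\,\zeta-\sqrt P\,\sigma)=0.$$

They imply $\kappa\sigma\nu=0$, so $\nu=0$. Now (25) is the quadratic equation $\mu(\sqrt P-\mu)=\rho\sigma$. Its discriminant is $P-4\rho\sigma=P(b^2+\kappa a^2)/U^2$, and its roots give the family (III).

Conversely, all of (24) holds in the three families, with

$$\zeta=\sigma+i\nu\ \ {\rm(I)},\qquad \zeta=\rho\ \ {\rm(II)},\qquad \zeta=\tfrac12\sqrt P\,(1-k/U)\ \ {\rm(III)}.$$

For (I) and (II) this follows on substituting (10), $P\tau=P-V\rho$ and $P\tau'=\rho(1-2\tau)$. For (III) one uses $V\tau=\sigma$, $\mu\zeta=\rho\sigma$, $P\mu'=\sigma\mu+\rho\zeta$ and $P\zeta'=\sigma\zeta+\rho\mu$.

It remains to show that the cubic terms of $\{Q,\mathcal K\}$ give no further obstruction. The part of $\{Q,\cdot\}$ which lowers the degree in $\psi^a$ is $\delta=p_a\,\partial/\partial\psi^a$. This is the Koszul differential of the polynomial ring in the $p_a$. It is exact in positive degree and injective in degree four.

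Take (18) with $E=0$. By (22), $\{Q,\mathcal K\}$ is cubic in the $\psi^a$. By (2) and (21), it is annihilated by $\delta$. Hence it is cancelled by a unique quartic term. Uniqueness makes this term a vector of weight 4 commuting with $q$, so it has the form $EzS_3T_3$. There are no terms of fifth order, and therefore $\{Q,\mathcal K\}=0$ exactly.

To find $E$, consider the monomial $vzS_3\psi^3$ in $\sqrt U\{Q,\mathcal K\}$. The quartic term contributes $E$. The only other contribution comes from $P^{-1/2}v\,{\rm Re}(i\zeta\bar eS)$. It equals $2\,{\rm Re}\,\zeta$, because $\{{\rm Re}(\bar L\psi),\bar e\}=-iz\bar\psi$ and $\bar\psi S=2S_3\psi^3$. This completes the proof, and the Runge-Lenz vector of all three families is

$$
\begin{aligned}
\mathcal K={}&vy+\left(J^2u+\tfrac12cq^2-aH\right)z-uL_3j\\
&+P^{-1/2}\,{\rm Re}\Big\{\bar e\big[iv(\zeta S-\rho T)+q(P-V\zeta)T-qP\tau S\big]+Pz\bar L(V'S-T)\Big\}\\
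&+\left(\tfrac12cqz-\rho x-\nu y\right)S_3+{\rm Re}(\bar\zeta\bar Le)\,T_3-2({\rm Re}\,\zeta)\,zS_3T_3 .
\end{aligned}\tag{26}
$$

The proof also shows that (26) is the only supersymmetric extension of the form (18). On Taub-NUT space without torsion, which lies in (I), it is therefore the vector of [6].

An Iwai-Katayama metric thus admits a suitable torsion exactly when $c^2=4d$, in which case it is conformally self-dual or anti-self-dual [10]. The constants $a$ and $b$ remain free, whereas the Killing-Yano factorization requires $c=2b/a$ [12]. The hyperbolic monopole metrics of [11] have $\kappa=-1$ and $U\propto V$. They admit exactly one suitable torsion, that of (II).

Up to orientation, the torsion is $*\,d\ln|P/UV|$ in (II), and $*\,d\ln|U/V|$ in (I) with $\kappa=0$. Two other members of (I) are familiar. For $\kappa=a=0$, reduction at fixed $q$ gives the dyon system of [9]. For $\kappa>0$ and $U\propto V$, the backgrounds are the one-centre elliptic monopole geometries of [16].

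We now set the torsion to zero and drop the requirement of supersymmetry. *For $\mathcal T=0$, the vector (8) has an extension if and only if the metric is a constant multiple of the Taub-NUT metric, or has constant curvature, or is Kähler with constant holomorphic sectional curvature.*

In this case $f$ and $h$ are real, so the real parts of the unknowns satisfy (21) by themselves. Put $(\phi,\xi,\Gamma)=(f,A,C)/\sqrt P$. Lines (a), (b), (f), (h) and (e) become

$$
\begin{gathered}
\Gamma=P\phi'+(u-D)\phi,\qquad \xi'=\lambda(\phi-\xi),\qquad \Gamma'=\phi+\xi,\\
D'=-\phi\xi,\qquad \sigma\xi+(D+\rho)\phi=0 .
\end{gathered}\tag{27}
$$

Differentiating the first and the last of these gives

$$
\begin{gathered}
P\phi''+(3u-D)\phi'+(\phi^2-1)\xi=0,\\
(1-\phi^2)\xi+(D+\rho)\phi'+3\lambda\sigma(\phi-\xi)=0.
\end{gathered}\tag{28}
$$

Their sum is linear:

$$P\phi''+(3u+\rho)\phi'+3\lambda\sigma(\phi-\xi)=P\Gamma'''+3u\Gamma''=0. \tag{29}$$

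So $\Gamma$ is a linear function plus a multiple of $\sqrt P$, or of $1/u$ if $\kappa=0$. By (27), $(U\xi)'=a\Gamma'/2$, and hence $\phi=\Gamma'-\lambda\Gamma+{\rm const}/U$. Since $\phi_++\phi_-=\sqrt P/V$, there are constants $k_1,k_2,k_3$ such that

$$\frac{\sqrt P}{V}=k_1+\frac{k_2}U+k_3\phi_0,\qquad 
\phi_0=\begin{cases}\sigma/\sqrt P,&\kappa\ne0,\\ u^{-2}+\lambda u^{-1},&\kappa=0.\end{cases} \tag{30}$$

This identity, like those below, involves only algebraic functions and may be continued to complex $u$. It shows that $V$ is rational in $u$ and $\sqrt P$. As $V^2$ is a monic quadratic polynomial, either $V=u+\beta$ or $V=\sqrt P$.

Let $V=u+\beta$ with $V^2\ne P$. If $\kappa=0$, the double pole at $u=0$ forces $k_3=0$. The pole at $u=-\beta$ then forces $U\propto V$, which is Taub-NUT space. If $\kappa\neq0$, the part of (30) odd in $\sqrt P$ gives $P/V=k_3\sigma$. Since $2\sigma/P$ is the logarithmic derivative of $P/U$, this ratio is proportional to a power of $V$. The roots of $P$ are distinct, so $P\propto UV$.

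Let $V=\sqrt P$. Then $\phi=\frac12-\varepsilon\sigma/\sqrt P$ and $h=P\phi$. Eliminating $D$ from the second equation of (28) gives

$$(1-\phi^2)\phi\xi-\sigma\xi\phi'+3\lambda\sigma\phi(\phi-\xi)=0. \tag{31}$$

If $a\ne0$, Eq.(29) fixes $\xi=\frac12-\varepsilon\rho/\sqrt P$. Unless $P$ vanishes at $u=-b/a$, the left side of (31) has there the leading pole $(1+2-6)P^2\lambda^4$. Hence $b^2+\kappa a^2=0$.

If $a=0$, then $\xi$ is constant. Choose $\varepsilon$ so that $\phi\to3/2$ on a branch at $u=\infty$. There $u\phi'\to0$, and (31) gives $\xi=0$. Line (d) of (21) now requires $B/\sqrt P\sim-3u$, while line (c) requires $B/\sqrt P\sim-3u/2$. This case is therefore impossible.

Two cases remain besides Taub-NUT. In the coordinate defined by $r^2=4U/P$ they take the form

$$ds^2=\frac{dr^2}{1-\alpha r^2}+\frac{r^2}4\left[\omega_1^2+\omega_2^2+(1-\alpha r^2)^n\omega_3^2\right] \tag{32}$$

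with $\alpha$ constant. The case $P\propto UV$ has $n=1$ and gives the Fubini-Study metric or its noncompact dual. The other has $n=0$ and constant curvature. Conversely, all these spaces satisfy (17) with $\mu=P/2V$ and $\nu=0$, so (26) is an extension. This proves the assertion.

We turn to the brackets. Write $\{\mathcal K_i,\mathcal K_j\}=\epsilon_{ijk}W_k$, where the indices now refer to space. In the scalar case (6) and (8) give

$$\vec K\cdot\vec J=-\gamma L_3,\qquad \vec K^2=(J^2-L_3^2)(\mathcal E-\kappa J^2)+\gamma^2. \tag{33}$$

The quantities $\gamma,\mathcal E,L_3$ commute with $\vec K$. Bracketing the first relation with $\vec K$ shows that $\vec W$ is parallel to $\vec J$. The second then gives $\vec W=-(\partial\vec K^2/\partial J^2)\vec J=\Phi\vec J$, where

$$\Phi=\kappa(2J^2-L_3^2)-\mathcal E=dq^2-2bH+2\kappa(J^2-q^2). \tag{34}$$

This is the known algebra of [10,11,17]. In the spinning case we define $\Phi$ by the last expression in (34).

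*In the family (II) the scalar algebra holds exactly:*

$$\{\mathcal K_i,\mathcal K_j\}=\epsilon_{ijk}\,\Phi J_k. \tag{35}$$

*In the family (I) the vector $\vec\Sigma$ with body components $\Sigma=(u+i\nu)I^-/\sqrt P$ and $\Sigma_3=I_3^-$ is conserved, and*

$$
\begin{gathered}
\{\mathcal K_i,\mathcal K_j\}=\epsilon_{ijk}\left(\Phi J_k+H^{-1}\{Q,Q\Delta_k\}\right),\\
\vec\Delta=2\left[bH-\kappa(J^2-q^2)\right]\vec\Sigma-2\nu\,(\vec{\mathcal K}+\beta q\vec J)\times\vec\Sigma .
\end{gathered}\tag{36}
$$

The proof requires only one of the two spins. The even functions containing a factor $I_i^\varepsilon$, for a fixed $\varepsilon$, span an ideal for both the product and the bracket. This ideal includes all quartic terms. Suppose that $X$ lies in it and that $\{Q,X\}=0$. The quadratic part of $X$ is then a self-dual or anti-self-dual two-form annihilated by $p_a$. Such a real form is nondegenerate unless it vanishes, so it vanishes. Injectivity of $\delta$ in degree four now gives $X=0$. It is thus enough to check an identity between even functions commuting with $Q$ modulo one of the spins.

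For (II) we work modulo $\vec I^{\,-}$ and put $s=I_3^+$. Here $f_+=A_+=B_+=C_+=D_+=0$, while $h_+=\beta u-\kappa$ and $G=\beta$. The spin enters only through $s$, which commutes with all the variables that occur. Equations (6), (8) and (33) therefore hold with

$$\gamma\to\gamma+\beta qs,\qquad \mathcal E\to\mathcal E+2\kappa qs,\qquad L_3=q-s.$$

The terms in $s$ cancel in $\kappa(2J^2-L_3^2)-\mathcal E$, which proves (35).

For (I) we have $f_-=u+i\nu$, $h_-=P$, $|f_-|^2=P$ and $\nabla f_-=0$. Thus $\vec\Sigma$ obeys the $so(3)$ relations and commutes with $v$. Since $I_i^+I_j^-=0$, the Hamiltonian (15) can be written in terms of $u$, $v$, $q$, $\vec L+\vec\Sigma$, $\vec I^{\,+}$ and $S_3T_3$. All of these commute with $\vec\Sigma\cdot\vec e$, so $\vec\Sigma$ is conserved.

Modulo $\vec I^{\,+}$, Eq.(15) is the scalar Hamiltonian with $\vec L+\vec\Sigma$ in place of $\vec L$. Its angular momentum is $\vec M=\vec J-\vec\Sigma$, and we denote its Runge-Lenz vector by $\vec K_0$. Expanding $\vec K_0$ in the form (18) gives the values $(1,-u,2u,-u,0)$ for $(A/f,B/f,C/f,D,G)$. Equation (23) gives instead $(1,\ \beta-u+2i\nu,\ 2u-2i\nu,\ -u+2i\nu,\ \beta)$. Hence

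$$\vec{\mathcal K}=\vec K_0+\beta q\vec\Sigma-2\nu\,\vec M\times\vec\Sigma \pmod{\vec I^{\,+}}. \tag{37}$$

The vector $\vec\Sigma$ commutes with $\vec K_0$ and $\vec M$. To first order in $\vec\Sigma$ we therefore find

$$\vec W=\Phi(M^2)\vec M+\beta^2q^2\vec\Sigma-2\nu(\vec K_0+\beta q\vec M)\times\vec\Sigma+4\kappa(\vec M\cdot\vec\Sigma)\vec M=\Phi(J^2)\vec J+\vec\Delta. \tag{38}$$

Finally, $\{Q,Q\Delta_k\}$ commutes with $Q$ by (2). Its quadratic part is the contraction of $p$ with $p\wedge\Delta_k$. The component of this two-form with the same duality as $\Delta_k$ is $\frac12p^2\Delta_k=H\Delta_k$. So $H(W_k-\Phi J_k)$ and $\{Q,Q\Delta_k\}$ agree modulo $\vec I^{\,+}$, which proves (36).

For Taub-NUT space without torsion, (36) reads

$$\{\mathcal K_i,\mathcal K_j\}=\epsilon_{ijk}\left[\left(\frac{q^2}{16m^2}-2H\right)J_k+2\{Q,Q\Sigma_k\}\right]. \tag{39}$$

The last term is missing from Eq.(34) of [6]. Its operator counterpart appears in Eq.(29) of [8], where it is removed by a nonlocal redefinition, and (37) agrees with Eq.(26) of that paper. Equation (35) shows that on the same metric, with the torsion (II), the scalar algebra is realized exactly by a vector which is polynomial in the momenta.

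Three questions are not treated here. We have not computed the spin terms of the bracket in the family (III). For nonzero torsion we have classified only the supersymmetric extensions. We have also not studied the ordering of (26) as an operator commuting with the Dirac operator with torsion.
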